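\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{ASYMPTOTICALLY EXACT SOLUTION FOR THE MULTICRITICAL POINT
OF THE REPLICATED TWO-DIMENSIONAL SPIN GLASS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The duality conjecture places the multicritical point of the $\pm J$ Ising model
with $n$ replicas where the leading Boltzmann factor equals its dual.
It has been verified for $n=1,2$ and $\infty$.
We prove that on the square lattice the transition on the Nishimori line occurs at
$p_c(n)=1/\sqrt2+(\sqrt2-1+o(1))\,2^{-n/2}$ as $n\to\infty$.
The conjecture predicts a correction of order $1/n$, so it fails for every sufficiently large $n$.
We also disprove, for large $n$, the conjectured relation between the triangular and
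hexagonal lattices. The quenched limit $n\to0$ is not covered.
\end{abstract}

\section{Introduction}

The $\pm J$ Ising model has Hamiltonian
\begin{equation}
 H=-J\sum_{\langle ij\rangle}\tau_{ij}S_iS_j ,
\end{equation}
where the signs $\tau_{ij}$ are independent and positive with probability $p$.
Write $K=\beta J$. The Nishimori line (NL) is the curve $e^{-2K}=(1-p)/p$.
By the multicritical point we mean the point of this curve at which ferromagnetic order sets in.

Nishimori and Nemoto \cite{NN}, Maillard, Nemoto and Nishimori \cite{MNN}, and Nishimori,
Takeda and Sasamoto \cite{NTS} proposed a formula for this point.
One averages $n$ replicas over the disorder and equates the Boltzmann factor $x_0$ of a bond
with all spin pairs parallel to its dual $x_0^*$.
The proposal is made for every $n$, and its limit $n\to0$ is the well-known value $p_c=0.889972$.
Its analytical support is that it holds for $n=1,2$ and $\infty$.

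In this paper we locate the multicritical point for large finite $n$, with the exact rate and
amplitude of its approach to the limit. The result contradicts the conjecture on the ordinary
square lattice. We do not assume that the transition is unique: we prove absence of order on one
side and order on the other.

\section{The Replicated and Pure Models: Known Facts}

On the NL, the disorder average of $n$ replicas gives each bond the weight
\begin{equation}
 \cosh\Big(K+K\sum_{a=1}^nS_i^aS_j^a\Big)\Big/\cosh K . \label{weight}
\end{equation}
Thus $x_0=\cosh((n+1)K)/\cosh K$ and $x_0^*=2^{-n/2}(2\cosh K)^n$, so that
\begin{equation}
 x_0/x_0^*=2^{n/2}\big(p^{n+1}+(1-p)^{n+1}\big). \label{ratio}
\end{equation}
The conjecture says that this ratio equals one at the multicritical point of the square lattice.
For two mutually dual lattices it says that the product of the two ratios equals one \cite{NTS}.

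Later work has cast doubt on its exactness. Deviations were found on hierarchical lattices
\cite{HB}, and Ohzeki's cluster version of the ansatz shifts the prediction slightly
\cite{Ohzeki}. For the quenched square lattice, recent numerical work gives
$1-p_c=0.1092212(4)$ \cite{WDZ}. These are not proofs for the square lattice.
The rigorous quenched bounds $0.037\le1-p_c\le0.147$, from contour counting \cite{DKLP} and
information percolation \cite{AB}, are too wide to decide the question.

The models with finite $n$ also describe the R\'enyi entropy of index $n+1$ of the decohered
toric code. Their representation by constrained Ising layers, and the decoupling of these layers
at $n=\infty$, are discussed by Fan, Bao, Altman and Vishwanath \cite{FBAV} and by Su, Yang and
Jian \cite{SYJ}. I know of no earlier rigorous determination of the finite-$n$ correction.

We shall use the following facts about the pure Ising model on the square lattice.
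Its critical coupling is $K_0=\frac12\ln(1+\sqrt2)$, and $\av{\cdot}_0$ is the critical state.
For a set $s$ of sites we write $\mu_s=\prod_{x\in s}\mu_x$, and we identify a bond with its two ends.

\begin{itemize}
\item[(P1)] $\av{\mu_s}_0$ equals $1/\sqrt2$ for a bond and $2/\pi$ for a diagonal pair \cite{MW}.
For the four corners of a plaquette it equals $1-4/\pi^2<2/\pi$, by the Pfaffian identity \cite{GBK}.

\item[(P2)] At $K_0$, the magnetization at distance $d$ from a plus boundary is at most
$Cd^{-1/8}$ \cite{DHN}. By monotone coupling, a correlation $\av{\mu_s}$ with any boundary
condition at distance at least $d$ from $s$ differs from $\av{\mu_s}_0$ by at most $C|s|d^{-1/8}$.

\item[(P3)] If all couplings are at most $K_0$ and no spin of $s$ is fixed, then
$\av{\mu_s}\le(\tanh4K_0)^{|s|/2}$. To see this, choose a sublattice containing at least half of
$s$, and condition on all spins other than those of $s$ on that sublattice.

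\item[(P4)] On a planar lattice, suppose that $\tanh K_{uv}=t\,y_{uv}y_{vu}$ with $t<1$ and
$0<y_{uv}\le1$, and that $\sum_v\arctan y_{uv}^2\le\pi/2$ at every site $u$.
Then the Kac--Ward transition matrix, written with the half-bond weights $y$, has norm at most $t$
for any choice of bond signs \cite{Lis}. A two-point function with free boundary is bounded by the
absolute values of the entries, summed over bonds at the two sites, of the resolvent of such a
matrix \cite{KLM}. Hence $\av{\mu_u\mu_v}\le Ct^{{\rm dist}(u,v)-1}/(1-t)$.
\end{itemize}

\section{Results}

Let $m_n(K)$ be the limit, as $L\to\infty$, of $\av{S_0^1}$ for the weights (\ref{weight}) in the
box $[-L,L]^2$ with plus boundary condition. We shall see that the limit exists and is
nondecreasing in $K$. Put $K_c(n)=\inf\{K:m_n(K)>0\}$, and let $p_c(n)$ be the corresponding
point of the NL.

\begin{theorem}\label{main}
On the square lattice, as $n\to\infty$,
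\begin{equation}
 K_c(n)=K_0+(1+o(1))\,2^{-n/2}.
\end{equation}
Equivalently, $p_c(n)=1/\sqrt2+(\sqrt2-1+o(1))\,2^{-n/2}$.
\end{theorem}

\begin{theorem}\label{pair}
On the triangular and hexagonal lattices, $0\le K_c(n)-K_{\rm pure}\le n^{-2}$ for all large $n$,
where $K_{\rm pure}$ is the critical coupling of the pure model on that lattice.
\end{theorem}

Table 1 compares these results with the conjecture. Its second row follows by inserting
Theorem \ref{main} into (\ref{ratio}). For the third row, the duality relation
$e^{-2K_2}=\tanh K_1$ of the pure models reads $p_1p_2=1/2$. Theorem \ref{pair} therefore gives
$(p_{c1}p_{c2})^{n+1}=2^{-n-1}(1+O(1/n))$.
Both forms of the conjecture thus fail for all but finitely many $n$.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\hline
Quantity & Conjecture & Proved here\\
\hline
SQ: $p_c(n)-1/\sqrt2$ & $\sim\ln2/(2\sqrt2\,n)$ & $\sim(\sqrt2-1)\,2^{-n/2}$\\
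SQ: $x_0/x_0^*$ at $p_c(n)$ & $1$ & $\to1/\sqrt2$\\
TR and HEX: product of $x_0/x_0^*$ & $1$ & $\to1/2$\\
\hline
\end{tabular}
\caption{Large-$n$ behavior on the square (SQ), triangular (TR) and hexagonal (HEX) lattices.}
\end{center}
\end{table}

The following heuristic explains Theorem \ref{main} and is not part of the proof.
Reversing one bond multiplies the partition function of a critical replica by
$\cosh2K_0-\sinh2K_0/\sqrt2=1/\sqrt2$. Each of the $n+1$ replicas in the gauge-invariant form of
(\ref{weight}) therefore sees reversed bonds with activity $2^{-n/2}$, supplied by the other $n$.
These lower its coupling by $2^{-n/2}\sinh2K_0=2^{-n/2}$.
This is a single-impurity estimate of the kind used by Domany \cite{Domany}.
The difficulty in proving it is that a correlation area contains exponentially many impurities,
which interact through nearly critical replicas.

\section{Steps to the Results: Duality and Correlation Inequalities}

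Put $\rho=2^{-n/2}$ and fix $0<\varepsilon<1$. We show that, for large $n$, $m_n$ vanishes at
$K_0+(1-\varepsilon)\rho$ and is positive at $K_0+(1+\varepsilon)\rho$.
Constants $c,C>0$ may depend on $\varepsilon$ but not on $n$ or $L$.

\subsection{The dual system}

Introduce free spins $\sigma_i^0$, equal to $+1$ on the boundary, and put
$\sigma_i^a=\sigma_i^0S_i^a$. The weight (\ref{weight}) is proportional to
$\sum_{\tau=\pm1}\exp(K\tau\sum_{a=0}^n\sigma_i^a\sigma_j^a)$, and $S_0^1=\sigma_0^0\sigma_0^1$.

Fix $\tau$, and let $s$ be its set of frustrated faces. A configuration of $\sigma^a$ is
equivalent to its set $\gamma^a$ of unsatisfied bonds. This is any subgraph of the dual box whose
odd-degree sites form $s$, and it has weight $e^{-2K|\gamma^a|}$.
If $\pi$ is a path from the origin to the boundary, then
$S_0^1=(-1)^{|\gamma^0\cap\pi|+|\gamma^1\cap\pi|}$.
Every even set $s$ comes from the same number of $\tau$.

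Reading the sums over $\gamma^a$ as high-temperature expansions, we obtain
\begin{gather}
 \av{S_0^1}=Y:=\widetilde Z/Z,\label{dual}\\
 Z=\sum_\mu\ \prod_{a=0}^n\prod_e(1+\mu_e^a\tanh K^*)\prod_x(1+\mu_x^0\mu_x^1\cdots\mu_x^n).\notag
\end{gather}
Here $\tanh K^*=e^{-2K}$, and the spins $\mu_x^a$ live on the dual box with free boundary.
The sum $\widetilde Z$ is obtained from $Z$ by reversing the sign of $K^*$, in layers $0$ and $1$,
on the bonds crossing $\pi$. We call these bonds twisted.
Note that $K^*-K_0=-(K-K_0)+O((K-K_0)^2)$.

\subsection{Three lemmas}

Consider any finite Ising system with terms $J_A\mu_A$, where $0\le J_A\le\infty$.
Give each term a sign $\epsilon_A$. Let $Y$ be the partition function with couplings
$\epsilon_AJ_A$ divided by that with couplings $J_A$.
For a set $T$ of terms, let $\Delta(T)$ be the decrease of $Y$ when their couplings are made infinite.

\begin{lemma}\label{mono}
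$Y$ is nonincreasing in every $J_A$, and
\begin{equation}
 -\partial Y/\partial J_A=(1+\av{\mu_A})\,\Delta(A),\qquad 0\le\av{\mu_A}\le1, \label{der}
\end{equation}
where the average is in the system without signs. If $\tanh J_e\ge1/3$ for all $e\in T$, then
\begin{equation}
 \Delta(T)\le3^{|T|}\sum_{e\in T}\Delta(e). \label{trade}
\end{equation}
\end{lemma}

\noindent{\it Proof.}
Write $e^{J_A\mu_A}\propto1+(e^{2J_A}-1){\bf1}[\mu_A=1]$ and expand.
This gives a random-cluster measure $\phi$ on sets $\omega$ of open terms. Its weights are
$N(\omega)\prod_{A\in\omega}(e^{2J_A}-1)$, where $N(\omega)$ counts the solutions of $\mu_A=1$,
$A\in\omega$. Rank over $\mathbb F_2$ is submodular, so $\phi$ satisfies the FKG inequality and
increases stochastically with each $J_A$.

The signed equations $\mu_A=\epsilon_A$, $A\in\omega$, have either $N(\omega)$ solutions or none.
So $Y=1-\phi(F)$, where $F$ is the increasing event that they have none. This proves monotonicity.
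Inserting the factor $1+\epsilon_A\mu_A\,dJ=1-dJ+2\,{\bf1}[\mu_A=\epsilon_A]\,dJ$ gives (\ref{der}).

Finally, $\Delta(T)={\rm Cov}({\bf1}_{T\subset\omega},{\bf1}_F)/\phi(T\subset\omega)$.
The denominator is at least $\prod_{e\in T}\tanh J_e$.
The function $\sum_{e\in T}{\bf1}_{e\in\omega}-{\bf1}_{T\subset\omega}$ is increasing, so by FKG
the numerator is at most
$\sum_{e\in T}{\rm Cov}({\bf1}_{e\in\omega},{\bf1}_F)\le\sum_{e\in T}\Delta(e)$. \hfill$\square$

\medskip
In particular, (\ref{dual}) is nonincreasing in $L$ and nondecreasing in $K$, as claimed in Section 3.

\begin{lemma}\label{periodic}
Let an Ising ferromagnet on the square lattice have couplings $K_e=K_0+O(\rho)$ of period
$r\le n^{18}$ in both directions. Suppose that their mean is at most $K_0-c_1\rho$ for a fixed
$c_1>0$. Then for large $n$ the magnetization at the center of any square of radius $d$ with plus
boundary is at most $C\rho^{-1}d\,e^{-c\rho d}$.
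\end{lemma}

\noindent{\it Proof.}
Put $t_0=\tanh K_0=\tan(\pi/8)$ and $a_{uv}=\ln(\tanh K_{uv}/t_0)$.
The mean of $a$ satisfies $\bar a\le-c\rho$.
Choose a periodic flow $b_{uv}=-b_{vu}$ such that $\sum_v(a_{uv}+b_{uv})=4\bar a$ at every $u$.
Routing it along a spanning tree of the $r\times r$ torus gives $|b_{uv}|\le Cr^2\rho$.
Define
\[
 y_{uv}^2=t_0\exp(a_{uv}+b_{uv}-\bar a/2),\qquad t=e^{\bar a/2}.
\]
Then $\tanh K_{uv}=t\,y_{uv}y_{vu}$, and for large $n$
\[
 \sum_v\arctan y_{uv}^2=\frac\pi2+\frac{2t_0}{1+t_0^2}\,\bar a+O(r^4\rho^2)\le\frac\pi2 .
\]
So (P4) applies. By the Simon--Lieb inequality \cite{SL}, the magnetization is at most the sum of
the free two-point functions from the center to the $8d$ boundary sites. \hfill$\square$

\begin{lemma}\label{kappa}
If a nonempty finite set $s$ is not a bond, then $\av{\mu_s}_0<0.698$.
\end{lemma}

\noindent{\it Proof.}
Odd sets have zero correlation, so let $s$ be even.
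Let $\kappa\ge1/\sqrt2$ be the supremum of $\av{\mu_s}_0$ over all nonempty sets.
Put $q(s)=\av{\mu_s}_0/\kappa\le1$ and $q_0=2/(\pi\kappa)<1$.

Take a horizontal or vertical line through bond midpoints, or a diagonal line through sites, with
points of $s$ strictly on both sides. Let $s'$ be the part of $s$ strictly on one side together
with its mirror image. Reflection positivity \cite{FILS} gives $q(s)^2\le q(s')$.
(Spins on a diagonal line are discarded by conditioning on that line.) There are three cases.

(i) Suppose that $s$ lies in one row, or one column, and is not a bond.
Reflect its last point in the diagonal through the preceding lattice site.
This gives a diagonal pair, so $q(s)\le q_0^{1/2}$.

(ii) Suppose that $s$ meets several rows and has at least two points in its top row.
Double the top row, and then double the last column of the result.
This gives a plaquette, so $q(s)\le q_0^{1/4}$ by (P1).

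(iii) Suppose that $s$ meets several rows and several columns. Cut just before its last column.
Each of the two doubled sets is a bond or falls under (i) or (ii).
Hence $q(s)\le q_0^{1/8}$ unless both are bonds, in which case $s$ is a pair in adjacent columns.
The same argument for rows leaves only the diagonal pair, for which $q=q_0$.

Thus $q\le q_0^{1/8}<1$ on all sets other than bonds. It follows that $\kappa=1/\sqrt2$, and these
sets have correlation at most $2^{-1/2}(2\sqrt2/\pi)^{1/8}<0.698$. \hfill$\square$

\subsection{Absence of order at $K=K_0+(1-\varepsilon)\rho$}

Tile the dual box by squares $B$ of $r\times r$ sites, with $r=n^{17}$ and $L$ a multiple of $r$.
The origin is then a common corner of four tiles. We run $\pi$ between tiles, so that no bond
inside a tile is twisted.

In layers $1,\dots,n$, delete all bonds between different tiles. By Lemma \ref{mono} this can only
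increase $Y$. Summing over these layers gives layer $0$, for each tile, the factor
\[
 f_B=\sum_{s\subset B}\av{\mu_s}_B^{\,n}\,\mu_s^0 ,
\]
where $\av{\cdot}_B$ is the pure model in $B$ at $K^*$ with free boundary.

Take $n$ independent random-cluster configurations of this pure model. Let $\mathcal S$ be the
group of sets $s$ that meet every cluster of every configuration in an even number of sites.
Then $\Pr(s\in\mathcal S)=\av{\mu_s}_B^{\,n}$, and so
\begin{equation}
 f_B={\bf E}\Big(|\mathcal S|\;{\bf1}[\mu^0_s=1\mbox{ for all }s\in\mathcal S]\Big). \label{mix}
\end{equation}
Let $B^\circ$ be the set of bonds at distance at least $n^{16}$ from the boundary of $B$.
We need three estimates.

First, (P3) gives ${\bf E}|\mathcal S|\le(1+e^{-cn})^{r^2}=1+o(1)$.

Second, changing $K^*$ to $K_0$ alters correlations in $B$ by $O(r^2\rho)$.
By (P1) and (P2), $\av{\mu_e}_B=1/\sqrt2+O(n^{-2})$ for $e\in B^\circ$.
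Hence $\Pr(e\in\mathcal S)=(1+o(1))\rho$.

Third, let $e'\ne e$ be another bond. In one configuration, with probability at least $c$, the bond
$e$ is open while an end of $e'$ outside $e$ is isolated.
Hence $\Pr(e,e'\in\mathcal S)\le(1/\sqrt2-c)^n$.
Therefore, with probability $(1+o(1))\rho$, $e$ is the only bond in $\mathcal S$.

Now take as reference the system with the single factor $f_B$ omitted. It is a ferromagnet of the
type in Lemma \ref{mono}, since the other factors are sums over ferromagnetic layers.
In this system put $g(\mathcal S)=\sum_{s\in\mathcal S}\av{\mu^0_s}$ and
\[
 D=\sum_{e\in B^\circ}(1+\av{\mu^0_e})\,\Delta(e).
\]
Let $\Delta(\mathcal S)$ be the decrease of $Y$ when $\mu_s^0=1$ is imposed for all
$s\in\mathcal S$. Both $g$ and $\Delta$ increase with $\mathcal S$, and $1\le g\le|\mathcal S|$.
By (\ref{mix}) and the three estimates, inserting $f_B$ lowers $Y$ by
\begin{equation}
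 \frac{{\bf E}\big(g(\mathcal S)\Delta(\mathcal S)\big)}{{\bf E}\,g(\mathcal S)}
 \ \ge\ (1-o(1))\,\rho D. \label{dropf}
\end{equation}

Compare this with inserting $F_B=\prod_{e\in B^\circ}(1+\rho'\mu_e^0)$, where
$\rho'=(1-\varepsilon/2)\rho$. Write each factor as $1-\rho'+2\rho'{\bf1}[\mu^0_e=1]$ and expand.
Since $\av{F_B}\ge1$, (\ref{trade}) shows that $Y$ is lowered by at most
\begin{equation}
 \rho'D+\sum_{T\subset B^\circ,\,|T|\ge2}(6\rho')^{|T|}\sum_{e\in T}\Delta(e)
 \ \le\ (1+o(1))\,\rho'D. \label{dropF}
\end{equation}
By (\ref{dropf}) and (\ref{dropF}), replacing $f_B$ by $F_B$ can only increase $Y$ when $n$ is large.
The factor $F_B$ is ferromagnetic, so we may repeat this for every tile.

What remains is a single planar Ising layer. By Kramers--Wannier duality, its ratio $Y$ is the
magnetization, with plus boundary, of an $r$-periodic ferromagnet. The couplings of this
ferromagnet are $K-\rho'+O(\rho^2)$, except on a fraction $O(1/n)$ of the bonds, where they equal
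$K$. Their mean is $K_0-\varepsilon\rho/2+o(\rho)$. Lemma \ref{periodic} gives $m_n(K)=0$.

\subsection{Order at $K=K_0+(1+\varepsilon)\rho$}

We now strengthen the dual system, which can only decrease $Y$, and show that $Y$ stays bounded
away from zero as $L\to\infty$. Put $\eta_x=\mu_x^0\mu_x^1$.

\paragraph{Pinning on shifted grids.}
Let $r=(n-1)n^{17}$. Extend each layer $a=2,\dots,n$ to the whole plane and raise its coupling to
$K_0$. Fix its spins to $+1$ on the grid
\[
 G_a=\{x:\ x_1\equiv an^{17}\ \mbox{ or }\ x_2\equiv an^{17}\pmod r\}.
\]
Every site is within distance $n^{16}$ of at most two of these grids.
Summing over the pinned layers gives layers $0$ and $1$ the factor
\[
 f=\sum_sw(s)\,\eta_s,\qquad w(s)=\prod_{a=2}^n\av{\mu_s}_{G_a},
\]
where $s$ runs over subsets of the dual box.

Call $s$ a polymer if it is connected by steps of sup-norm length at most $r$.
Sites further apart than $r$ never share a cell of any grid, so $w$ is multiplicative over the
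polymers making up $s$. By (P3),
\begin{equation}
 w(s)\le e^{-cn|s|}. \label{wexp}
\end{equation}
Fix $M_1$ such that this is at most $\rho^7$ whenever $|s|>M_1$.
For $|s|\le M_1$, (P2) applies with error $O(n^{-2})$ in all but $2M_1$ layers, and gives
\begin{equation}
 w(s)\le C\max\big(\av{\mu_s}_0,\tfrac1{16}\big)^n. \label{wsmall}
\end{equation}

Call a polymer short if $|s|\le M_1$ and $s$ can be split into pairs at distance at most $M$.
By Newman's inequality \cite{Newman}, $\av{\mu_s}_0$ is at most the sum over pairings of products
of two-point functions. We can therefore fix $M$ such that $\av{\mu_s}_0\le1/16$ for all other
polymers with $|s|\le M_1$. Using Lemma \ref{kappa}, we have for large $n$
\begin{equation}
 w(s)\le\begin{cases}
 C\rho&\mbox{for a bond},\\
 C(0.698)^n&\mbox{for any other short polymer},\\
 \rho^7&\mbox{for a polymer that is not short}.
 \end{cases}\label{wcases}
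\end{equation}
For a bond write $U_e=w(e)$. This is $r$-periodic. Apart from the fraction $O(1/n)$ of bonds that
lie within $n^{16}$ of a grid, (P1) and (P2) give
\begin{equation}
 U_e=\big(1/\sqrt2+O(n^{-2})\big)^{n-1}=(\sqrt2+o(1))\,\rho. \label{U}
\end{equation}

\paragraph{The effective interaction.}
The cluster expansion gives $\ln f=\sum_Xc_X\eta_X$.
Here $X$ is a cluster of polymers $s_1,\dots,s_k$, and $\eta_X=\prod_i\eta_{s_i}$.
The coefficient $c_X$ is an Ursell coefficient times $W_X=\prod_iw(s_i)$. Put $|X|=\sum_i|s_i|$.

At most $(Cr^2)^k$ polymers of size $k$ contain a given site. By (\ref{wexp}), the
Koteck\'y--Preiss criterion \cite{KP} therefore holds even for the larger activities
$w(s)^{0.01}n^{|s|}$. It yields, for every site $x$,
\begin{equation}
 \sum_{X\ni x}|c_X|\,W_X^{-0.99}\,n^{|X|}\le1. \label{KP}
\end{equation}
We divide the clusters into three types and apply (\ref{wcases}) and (\ref{KP}).
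\begin{enumerate}
\item A single bond $e$. Here $c_X=U_e$.
\item Any other cluster of at most six polymers, all of them short. Here $W_X\le C(0.698)^n$.
Since $0.698^{0.99}<1/\sqrt2$, these clusters satisfy $\sum_{X\ni x}|c_X|=o(\rho)$.
\item All remaining clusters. Here $W_X\le C\rho^7$, so $\sum_{X\ni x}|c_X|n^{|X|}\le\rho^6$ for large $n$.
\end{enumerate}
Replace every $c_X$ by $|c_X|$. This amounts to adding ferromagnetic terms before the pinned
layers are summed, so it can only decrease $Y$.

For a cluster of type 2, join the paired sites by shortest paths. Let $T_X$ consist of the bonds of
these paths in both layers. Its size is bounded independently of $n$.
Making these bonds infinite forces $\eta_X=1$, in $\widetilde Z$ as well as in $Z$, because the
twists of the two layers cancel. By (\ref{trade}),
\[
 \Delta(X)\le\Delta(T_X)\le C\sum_{e\in T_X}\Delta(e).
\]
Also $\sum_{X:\,e\in T_X}|c_X|=o(\rho)$, uniformly in $e$.
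By (\ref{der}), we can thus lower all type 2 couplings linearly to zero, while raising $K^*$
linearly to some $K'=K^*+o(\rho)$, without increasing $Y$.

Collecting the clusters of type 3 according to the set $A$ with $\eta_X=\eta_A$, we are left with
the Boltzmann weight
\begin{equation}
 \exp\Big(\sum_e\big[K'(\mu_e^0+\mu_e^1)+U_e\mu_e^0\mu_e^1\big]+\sum_AJ_A\eta_A\Big),
 \qquad\sum_{A\ni x}J_An^{|A|}\le\rho^6, \label{AT}
\end{equation}
where $J_A\ge0$. This is an Ashkin--Teller model with very weak additional terms.

\paragraph{Each layer is subcritical.}
We use the random-cluster representation of the Ashkin--Teller model \cite{PV}.
With $\delta^a={\bf1}[\mu_e^a=1]$, the weight of a bond in (\ref{AT}) is proportional to
\begin{gather*}
 1+v_e(\delta^0+\delta^1)+v_e^2(1+u_e)\,\delta^0\delta^1,\\
 v_e=e^{2K'-2U_e}-1,\qquad u_e=e^{4K'}(1-e^{-4U_e})/v_e^2=O(\rho).
\end{gather*}
Expand this, and expand the terms $J_A$ as in Lemma \ref{mono}. We obtain two bond configurations
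$\omega^0,\omega^1$ and a family $\xi$ of open sets $A$. As before, $Y$ is the probability that the
open constraints, taken with their twisted signs, have a solution.

Let $\ell=2^n=\rho^{-2}$, and let $Q\subset Q'\subset Q''$ be concentric squares of sides $\ell$,
$3\ell$ and $5\ell$. Bonds outside the dual box count as closed.
Condition on $\xi$ and on all bonds outside $Q''$, and suppose that no open set $A$ meets $Q''$.
If the ends of a bond are not joined in their layer, even after wiring the boundary of $Q''$, then
opening the bond halves the number of solutions. We can therefore compare each layer with the wired
random-cluster measure of an Ising model by Holley's inequality \cite{Grimmett}.

Given $\omega^0$, the configuration $\omega^1$ is dominated by this measure with bond weights
$v_e(1+u_e)=\sqrt2+O(\rho)$. At $K_0$ the density of open bonds is
$\frac12(1-e^{-2K_0})(1+1/\sqrt2)=\frac12$.
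Wire a large fixed square around $e$, let $n\to\infty$, and then let the square grow. This shows
that, uniformly for $e$ in $Q'$,
\[
 \Pr(e\in\omega^1\mid\omega^0)\le\tfrac12+o(1).
\]
Now sum over $\omega^1$. The conditional odds that $e\in\omega^0$, given the rest of $\omega^0$,
are at most those of the wired measure with bond weight
$e^{2K_e}-1=v_e\big(1+u_e(\frac12+o(1))\big)$. Since $e^{2K_0}=1+\sqrt2$,
\[
 e^{2K_e}=e^{2K'}\Big(1-2U_e+2U_e\frac{1+\sqrt2}{\sqrt2}\Big)+o(\rho),
 \quad\mbox{so}\quad K_e=K'+\frac{U_e}{\sqrt2}+o(\rho).
\]
The error term can be taken independent of $e$. By (\ref{U}), the mean of $K_e$ is
$K_0-\varepsilon\rho+o(\rho)$.
Lemma \ref{periodic} bounds the conditional probability that $\omega^0$ joins $Q$ to the boundary
of $Q'$ by $C\ell^3\rho^{-1}e^{-c\rho\ell}$. The same holds for $\omega^1$.
So the conditional probability of a crossing in either layer is at most some $\delta_n\to0$.

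\paragraph{Peierls argument.}
Tile the plane by squares $Q$. Call $Q$ bad if an open set $A$ meets $Q''$ or if either layer has
the crossing just described.

The open sets are dominated by independent choices with probabilities $2J_A$.
If they meet $j$ given disjoint squares $Q''$, then those that do so have total size at least $j$.
By Markov's inequality and (\ref{AT}), this has probability at most
\[
 n^{-j}\exp\Big(2\sum_AJ_An^{|A|}\Big)\le n^{-j}\exp(Cj\ell^2\rho^6)\le(2/n)^j,
\]
where the sum is over sets meeting these squares.
Together with the conditional crossing bound, this shows that any $k$ squares with disjoint $Q''$
are all bad with probability at most $(\delta_n+2/n)^k$.

Form a graph $\mathcal G$ on the two layers from the bonds of $\omega^0$ and $\omega^1$, with a
rung between the layers at every site of every open set $A$.
If no cycle of $\mathcal G$ contains an odd number of twisted bonds, we can satisfy all open bonds
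with $\eta_x=1$ on all rungs. The twisted constraints then have a solution.

A cycle with an odd number of twisted bonds surrounds the origin. If its diameter exceeds $5\ell$,
every square that it visits is bad. A chain of $k$ neighboring squares contains at least $k/81$
with disjoint $Q''$. Hence, for large $n$, the usual count of chains gives a radius $R$,
independent of $L$, with the following property: with probability at least $1/2$, no cycle
surrounding the origin reaches beyond distance $R$.

Closing all bonds within distance $R$ removes the remaining cycles around the origin.
The conditional odds of each bond are bounded above, so this costs a factor independent of $L$.
Thus $m_n(K)>0$.

Since $\varepsilon$ was arbitrary, this proves the formula for $K_c(n)$.
The formula for $p_c(n)$ follows from $dp/dK=2p(1-p)=\sqrt2-1$ at $K_0$. \hfill$\square$

\section{Generalizations}

A cruder form of the same argument proves Theorem \ref{pair}.
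Formula (\ref{dual}) holds on the triangular and hexagonal lattices, with the spins $\mu$ on the
dual lattice. Removing the factors $1+\mu_x^0\cdots\mu_x^n$ increases $Y$ to the square of the
magnetization of the pure model. Hence $K_c(n)\ge K_{\rm pure}$.

Now let $K=K_{\rm pure}+n^{-2}$. Color the dual sites with three colors so that neighbors differ.
In each layer $a\ge2$, fix all spins to $+1$ except those of color $a$ modulo $3$.
The free spins are then independent, with magnetization at most $\tanh6K^*$.
Each site is free in at least $\lfloor(n-1)/3\rfloor$ layers. Summing over the pinned layers gives
\[
 f=\prod_x(1+h_x\eta_x),\qquad0\le h_x\le e^{-cn}.
\]
This has the form (\ref{AT}), with $K'=K^*$, $U_e=0$ and single-site terms $J_A\le Ce^{-cn}$.

If the dual lattice has coordination number $z\in\{3,6\}$, its pure critical point is given by
$\tanh K=\tan(\pi/2z)$. So (P4) applies with $y^2=\tan(\pi/2z)$ and $t\le1-cn^{-2}$.
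Take $\ell=n^3$. The crossing probability $\delta_n$ and the sum $\sum_AJ_An^{|A|}$ over one square
$Q''$ are then both exponentially small in $n$.
The Peierls argument applies unchanged and gives $m_n(K)>0$. \hfill$\square$

Theorem \ref{main} has two other readings. The gauge-invariant form of (\ref{weight}) is the model
with symmetric disorder and $n+1$ replicas, and $S^1$ is the overlap of two of them.
The theorem therefore locates the onset of overlap order in that model.
Under the correspondence of \cite{FBAV}, it also places the R\'enyi transition of index $n+1$ of
the toric code at the error rate $1-1/\sqrt2-(\sqrt2-1+o(1))2^{-n/2}$.

\section{Discussions}

We have proved that $x_0=x_0^*$ is not the exact condition for the multicritical point of the
replicated square-lattice model, and we have found the correct location for large $n$.

The result also shows why the check at $n=\infty$ succeeded. By (\ref{ratio}), every condition
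$x_0/x_0^*={\rm const}$ gives the same limit $p=1/\sqrt2$. That limit cannot test the value of the
constant, which is asymptotically $1/\sqrt2$ and not $1$.

The proof does not give a useful explicit value of $n$ beyond which the conjecture fails, and it
does not decide the case $n=3$. It also says nothing about the order of the transition.
Finally, it relies on the exponential suppression of frustration by many replicas, so it does not
extend to $n\to0$. The exact location of the quenched multicritical point is not determined here.

\end{document}
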